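\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\copex}{\mathrm{co^+ex}}
\newcommand{\dpl}{\delta_{r-1}^+}

\title{A short proof for the positive co-degree density of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an $r$-graph $F$, let $\copex(n,F)$ be the largest minimum positive co-degree of an $F$-free $r$-graph on $n$ vertices. Halfpap, Lemons and Palmer used the hypergraph removal lemma to prove that $\copex(n,F)/n$ tends to a limit $\gamma^+(F)$, and that this limit is approached to any given accuracy by the blow-ups of one fixed $r$-graph.

We give a short proof of both statements whose only outside ingredient is Hoeffding's inequality. It rests on the observation that a non-injective homomorphism with largest possible image is rigid, and is therefore unlikely to survive in a small random sample. The characterization of the $r$-graphs with $\gamma^+(F)=0$ and the jump from $0$ to $1/r$ follow at once, and we also obtain supersaturation with polynomial bounds.
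\end{abstract}

\section{Introduction}

Fix $r\geq 2$. An \emph{$r$-graph} $H$ consists of a finite non-empty vertex set $V(H)$, whose size we denote by $v(H)$, and a set of $r$-subsets of $V(H)$, called \emph{edges}. It is \emph{$F$-free} if none of its subhypergraphs is a copy of $F$. Forbidden $r$-graphs are always assumed to have an edge. The \emph{co-degree} of a set of $r-1$ vertices is the number of edges in which it lies.

Katona, Nemetz and Simonovits~\cite{KNS} showed by averaging that the largest edge density of an $n$-vertex $F$-free $r$-graph converges as $n\to\infty$. Mubayi and Zhao~\cite{MZ} proved the corresponding statement for minimum co-degree by taking random samples. We are concerned with a variant, due to Balogh, Lemons and Palmer~\cite{BLP}, in which sets of co-degree zero are ignored.

\begin{defn}
The \emph{minimum positive co-degree} $\dpl(H)$ is the least non-zero co-degree occurring in $H$, or $0$ if $H$ has no edges. We put $c(H):=\dpl(H)/v(H)$. The \emph{positive co-degree Tur\'an number} $\copex(n,F)$ is the largest value of $\dpl(H)$ for an $F$-free $r$-graph $H$ with $n$ vertices.
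\end{defn}

A \emph{blow-up} of an $r$-graph $G$ replaces the vertices by disjoint classes and each edge by all transversals of the corresponding $r$ classes. We write $G[t]$ when all classes have size $t$, and $G[n/v(G)]$ for any $n$-vertex blow-up whose class sizes differ by at most one.

Halfpap, Lemons and Palmer~\cite{HLP} proved that the \emph{positive co-degree density}
\[
\gamma^+(F):=\lim_{n\to\infty}\frac{\copex(n,F)}{n}
\]
exists. They also proved that for every $\varepsilon>0$ there is an $r$-graph $G$, all of whose blow-ups are $F$-free, such that $c(G[n/v(G)])>\gamma^+(F)-\varepsilon$ for all large $n$. Our purpose is to give a short proof of this theorem, including its second part. It is convenient to name the limit in advance.

\begin{defn}
A \emph{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that sends each edge of $F$ onto an edge of $G$; in particular, it is injective on each edge. We call $G$ \emph{$F$-hom-free} if there is no such map, and set
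\[
\lambda(F):=\sup\{c(G): G \text{ is } F\text{-hom-free}\}.
\]
\end{defn}

We shall show that $\gamma^+(F)=\lambda(F)$. This identity is implicit in~\cite{HLP}, and its analogue for Tur\'an density is classical (see Brown and Simonovits~\cite{BS}). Blow-ups give the lower bound. The difficulty is to pass from a large $F$-free $r$-graph to an $F$-hom-free one with almost the same value of $c$.

In~\cite{HLP} this is done by deleting edges with the hypergraph removal lemma, and then deleting further edges to repair the co-degrees. Pikhurko~\cite{P} adapted the sampling method of Mubayi and Zhao to prove that the limit exists. His argument applies to all families and to positive $\ell$-degrees, but it does not treat the statement about blow-ups. Sampling can also be combined with Erd\H os's theorem on complete partite hypergraphs~\cite{Er} to find blow-ups that inherit a positive co-degree condition; see Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} for this approach in the setting of spanning structures. The table compares the ingredients of the proofs in~\cite{HLP} and~\cite{P} with ours.

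\begin{center}
\small
\begin{tabular}{|l||l|l|l|}
\hline
 & \cite{HLP} & \cite{P} & This paper\\
\hline\hline
Keeping co-degrees & clean-up lemma & sampling & sampling\\
\hline
Keeping an edge & counting edges & Kruskal--Katona, & automatic\\
 & & a second martingale & \\
\hline
Becoming hom-free & removal lemma, supersaturation, & not treated & Lemma~\ref{rank}\\
 & blow-ups in dense hypergraphs & & \\
\hline
\end{tabular}
\end{center}

Two observations account for the simplification. First, we build the sample around a random edge. It then has an edge by construction, while the positive co-degree condition leaves many choices for each of its vertices. Second, suppose that a non-injective homomorphism from $F$ has largest possible image. A vertex of the image that is used twice cannot be moved elsewhere, since otherwise we could use both positions and enlarge the image. Hence sampling usually decreases the size of the largest image, and after $v(F)$ rounds no homomorphism is left.

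The other parts of the proof are not new. The co-degree estimate in Lemma~\ref{codeg} is the argument of~\cite{MZ,P}, and the use of hom-free $r$-graphs and their blow-ups comes from~\cite{HLP}. Splitting one vertex into two is familiar from proofs of Erd\H os's theorem, where it is accompanied by a convexity estimate that we do not need.

Section~\ref{sec-limit} contains the complete proof. In Section~\ref{sec-general} we deduce blow-up invariance, supersaturation and the jump from $0$ to $1/r$, and extend the theorem to families.

\section{Existence of the limit}\label{sec-limit}

Throughout this section $F$ is a fixed $r$-graph with $f$ vertices, and $[m]=\{1,\dots,m\}$. The one result that we quote is Hoeffding's inequality for sampling without replacement \cite[Theorem~1 and Section~6]{Ho}.

\begin{lemma}[Hoeffding]\label{hoeffding}
Let $A\subseteq U$ be finite sets with $|A|\geq p|U|$, and let $\varepsilon>0$. If $s$ distinct elements of $U$ are chosen uniformly at random, then the probability that fewer than $(p-\varepsilon)s$ of them lie in $A$ is at most $e^{-2\varepsilon^2s}$.
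\end{lemma}

Let $H$ be an $r$-graph with $\dpl(H)>m\geq r$. Choose $(x_1,\dots,x_m)$ uniformly at random from all sequences of distinct vertices of $H$ \emph{whose first $r$ terms form an edge}. We call the subhypergraph induced by these vertices an \emph{$m$-sample} of $H$. Note that
\begin{equation}\label{spread}
\text{given the other terms, each $x_i$ is uniform on a set of at least $\dpl(H)-m$ vertices.}
\end{equation}
Indeed, for $i>r$ any unused vertex is allowed. For $i\leq r$, any unused vertex that completes the other $r-1$ initial terms to an edge is allowed.

We first check that a sample inherits the co-degree condition. Fix $m_0=m_0(r)$ such that every $m\geq m_0$ satisfies
\[
m^{2/3}\geq 3r \qquad\text{and}\qquad m^{r-1}\exp\bigl(-2m^{-2/3}(m-2r)\bigr)<\tfrac12 .
\]

\begin{lemma}\label{codeg}
If $\dpl(H)>m\geq m_0$, then with probability greater than $1/2$ an $m$-sample $G$ of $H$ satisfies $c(G)\geq c(H)-2m^{-1/3}$.
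\end{lemma}

\begin{proof}
Put $n=v(H)$, $c=c(H)$ and $\varepsilon=m^{-1/3}$. Fix an $(r-1)$-set $I\subseteq[m]$, reveal the terms $x_j$ with $j\in I\cup[r]$, and let $S=\{x_i:i\in I\}$. If $S$ has co-degree zero in $H$, then the same holds in $G$. Otherwise, at least $cn-r$ of the unrevealed vertices complete $S$ to an edge. The next $m-2r$ unrevealed terms are drawn from the unrevealed vertices uniformly without replacement. By Lemma~\ref{hoeffding}, except with probability at most $e^{-2\varepsilon^2(m-2r)}$, the co-degree of $S$ in $G$ is at least
\[
(c-r/n-\varepsilon)(m-2r)\geq cm-3r-\varepsilon m\geq(c-2\varepsilon)m.
\]
There are at most $m^{r-1}$ choices of $I$. So with probability greater than $1/2$, every non-zero co-degree of $G$ is at least $(c-2\varepsilon)m$. As $G$ has an edge, the lemma follows.
\end{proof}

We now come to the main step. Define the \emph{rank} $\rho(H)$ to be the largest number of vertices in the image of a homomorphism from $F$ to $H$, with $\rho(H)=0$ if there is no homomorphism. Thus $H$ is $F$-free exactly when $\rho(H)<f$, and $F$-hom-free exactly when $\rho(H)=0$. Passing to a subhypergraph never increases the rank.

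\begin{lemma}\label{rank}
Suppose that $0<\rho(H)<f$, $m\geq r$ and $\dpl(H)\geq 3m^f$. Then with probability at least $1/2$ an $m$-sample $G$ of $H$ satisfies $\rho(G)<\rho(H)$.
\end{lemma}

\begin{proof}
Put $k=\rho(H)$. If $\rho(G)=k$, then for some map $\varphi:V(F)\to[m]$ taking exactly $k$ values, the map $v\mapsto x_{\varphi(v)}$ is a homomorphism from $F$ to $H$.

Fix any $\varphi$ taking $k$ values. Since $k<f$, there are distinct vertices $u,u'$ with $\varphi(u)=\varphi(u')=i$, say. Condition on all terms except $x_i$. We claim that at most one possible value of $x_i$ makes $v\mapsto x_{\varphi(v)}$ a homomorphism.

Suppose that two values $y$ and $z$ do, giving homomorphisms $\alpha_y$ and $\alpha_z$. Let $\beta$ agree with $\alpha_y$, except that $\beta(u)=z$. On an edge of $F$ that avoids $u$, the map $\beta$ agrees with $\alpha_y$. An edge through $u$ contains no other vertex of $\varphi^{-1}(i)$, because $\alpha_y$ is injective on it; so there $\beta$ agrees with $\alpha_z$. Hence $\beta$ is a homomorphism. As $\beta(u')=y$, its image contains all $k$ vertices of the image of $\alpha_y$, together with the new vertex $z$. This contradicts $\rho(H)=k$ and proves the claim.

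By \eqref{spread} and a union bound over $\varphi$, the probability that $\rho(G)=k$ is at most $m^f/(3m^f-m)\leq 1/2$.
\end{proof}

\begin{cor}\label{step}
Let $m\geq m_0$. Every $F$-free $r$-graph $H$ with at least $m^{f+1}$ vertices has an $m$-vertex subhypergraph $G$ with
\[
c(G)\geq c(H)-2m^{-1/3}\qquad\text{and}\qquad \rho(G)\leq\max\{\rho(H)-1,0\}.
\]
\end{cor}

\begin{proof}
If $c(H)\leq 2m^{-1/3}$, take $m$ vertices and no edges. Otherwise $\dpl(H)>2m^{f+2/3}\geq 3m^f$, and an $m$-sample works with positive probability by Lemma~\ref{codeg} and, when $\rho(H)>0$, Lemma~\ref{rank}.
\end{proof}

We can now prove the theorem of Halfpap, Lemons and Palmer.

\begin{thm}\label{main}
For every $r$-graph $F$, the ratio $\copex(n,F)/n$ converges to $\gamma^+(F)=\lambda(F)$. Furthermore, given $\varepsilon>0$, there is an $r$-graph $G$ such that $G$ and all of its blow-ups are $F$-free and
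\[
\frac{\dpl(G[n/v(G)])}{n}>\gamma^+(F)-\varepsilon
\]
whenever $n$ is large enough.
\end{thm}

\begin{proof}
For the upper bound, let $m\geq m_0$ and $n\geq m^{(f+1)^f}$, and let $H$ be an $n$-vertex $F$-free $r$-graph. Apply Corollary~\ref{step} $f$ times, passing to subhypergraphs with
\[
m^{(f+1)^{f-1}},\ \dots,\ m^{f+1},\ m
\]
vertices. The last of these has rank $0$, so it is $F$-hom-free, and each step decreases $c$ by at most $2m^{-1/3}$. Therefore
\begin{equation}\label{upper}
\frac{\copex(n,F)}{n}\leq\lambda(F)+2fm^{-1/3}\qquad\text{for all } n\geq m^{(f+1)^f}.
\end{equation}
Since $m$ can be arbitrarily large, $\limsup_{n\to\infty}\copex(n,F)/n\leq\lambda(F)$.

For the lower bound, choose an $F$-hom-free $G$ with $c(G)>\lambda(F)-\varepsilon$. Every blow-up of $G$ has a homomorphism to $G$, and so is $F$-free. In a blow-up, the vertices that complete a set of positive co-degree to an edge make up at least $\dpl(G)$ whole classes. Thus, for large $n$,
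\[
\dpl(G[n/v(G)])\geq\lfloor n/v(G)\rfloor\,\dpl(G)\geq c(G)n-v(G)>(\lambda(F)-\varepsilon)n.
\]
This gives $\liminf_{n\to\infty}\copex(n,F)/n\geq\lambda(F)$, and also the second assertion.
\end{proof}

\section{General results}\label{sec-general}

We continue to write $f=v(F)$. Taking $m$ as large as possible in \eqref{upper} gives
\begin{equation}\label{rate}
\copex(n,F)\leq\gamma^+(F)n+O(n^{1-a}),\qquad\text{where } a=\frac{1}{3(f+1)^f}.
\end{equation}

In~\cite{HLP}, blow-up invariance and supersaturation are steps on the way to Theorem~\ref{main}. Here they are consequences.

\begin{cor}
For every $r$-graph $F$ and every $t\geq1$, we have $\gamma^+(F[t])=\gamma^+(F)$.
\end{cor}

\begin{proof}
Each of $F$ and $F[t]$ has a homomorphism to the other, so $\lambda(F[t])=\lambda(F)$.
\end{proof}

Because we avoid the removal lemma, the number of copies in the supersaturation theorem depends polynomially on $\varepsilon$.

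\begin{thm}
For every $r$-graph $F$ there is a constant $K$ with the following property. If $0<\varepsilon\leq1/2$ and $n\geq\varepsilon^{-K}$, then every $n$-vertex $r$-graph $H$ with $\dpl(H)\geq(\gamma^+(F)+\varepsilon)n$ contains at least $\varepsilon^Kn^f$ copies of $F$.
\end{thm}

\begin{proof}
By \eqref{rate}, there is an integer $m$ with $m_0\leq m\leq\varepsilon^{-O(1)}$ such that
\[
\frac{\copex(m,F)}{m}+2m^{-1/3}<\gamma^+(F)+\varepsilon,
\]
where the implied constant depends only on $F$. For large $K$ we have $n\geq 2m/\varepsilon$, and hence $\dpl(H)-m\geq\varepsilon n/2$. By Lemma~\ref{codeg}, an $m$-sample of $H$ contains $F$ with probability greater than $1/2$.

By \eqref{spread} and averaging, the probability that $x_i$ is a specified vertex, given any collection of the other terms, is at most $2/(\varepsilon n)$. A fixed copy of $F$ therefore lies in the sample with probability at most $m^f(2/(\varepsilon n))^f$. So $H$ contains at least $\frac12(\varepsilon n/(2m))^f$ copies, and this is at least $\varepsilon^Kn^f$ when $K$ is large.
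\end{proof}

Next let $\F$ be a non-empty family of $r$-graphs, possibly infinite. Define $\copex(n,\F)$ and $\lambda(\F)$ by imposing the relevant condition for every member of $\F$. That the limit exists in this generality was first shown by Pikhurko~\cite{P}.

\begin{cor}\label{families}
Theorem~\ref{main} holds with $\F$ in place of $F$.
\end{cor}

\begin{proof}
The lower bound needs no change. For the upper bound, fix $m\geq m_0$. There are finitely many $m$-vertex $r$-graphs up to isomorphism, so we can choose $F_1,\dots,F_s\in\F$ such that an $m$-vertex $r$-graph is $\F$-hom-free as soon as it is $F_j$-hom-free for every $j$. Let $f$ be the largest $v(F_j)$, and let $H$ be an $\F$-free $r$-graph with at least $m^{(f+1)^{sf}}$ vertices.

Apply Corollary~\ref{step} $f$ times for each $F_j$ in turn, passing through the sizes $m^{(f+1)^i}$ for $i=sf-1,\dots,0$. We end with an $\F$-hom-free $r$-graph. Consecutive sizes differ by a factor of at least $8$, so the total decrease in $c$ is at most $2m^{-1/3}(1+\frac12+\frac14+\cdots)$. Hence $c(H)\leq\lambda(\F)+4m^{-1/3}$, and we let $m\to\infty$.
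\end{proof}

Finally, we recover the description of density zero and the jump from~\cite{HLP}. Recall that an $r$-graph is \emph{$r$-partite} if it has a homomorphism to a single edge.

\begin{cor}
If some member of $\F$ is $r$-partite, then $\gamma^+(\F)=0$, and in fact $\copex(n,\F)=O(n^{1-a})$ for some $a>0$. Otherwise $\gamma^+(\F)\geq1/r$.
\end{cor}

\begin{proof}
If $F\in\F$ is $r$-partite, then no $F$-hom-free $r$-graph has an edge. So $\lambda(F)=0$, and \eqref{rate} applies. If no member is $r$-partite, then a single edge on $r$ vertices is $\F$-hom-free, and so $\lambda(\F)\geq1/r$.
\end{proof}

Balogh, Halfpap, Lidick\'y and Palmer~\cite{BHLP} have since shown that there is a second jump, from $1/r$ to $2/(2r-1)$.

\end{document}
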